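# The number of Euler tours of random directed graphs with unbounded degrees

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the asymptotic distribution of the number of Euler tours of a random simple Eulerian directed graph with prescribed degrees. We assume only that the minimum degree $\delta$ is at least 2 and that the maximum degree satisfies $\Delta\le \delta n/\log^{100}n$. This covers $d$-in/$d$-out graphs for all $2\le d\le n-1$; Creed and Cryan treated fixed $d$. The range is best possible up to the logarithmic factor. With no condition on $\Delta$, we prove that a random transition system of almost every such graph is an Euler tour with probability at least $1/(\omega n\Delta)$, for any $\omega\to\infty$. The order $1/(n\Delta)$ is optimal. Naïve sampling and approximate counting therefore take polynomial time on almost every graph with any degree sequence having $\delta\ge2$.

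## 1 Introduction

### 1.1 Background

Let $\mathbf d=\mathbf d(n)$ be a sequence of integers $\Delta=d_1\ge\dots\ge d_n=\delta\ge2$ with sum $m$. Let $\mathcal G_n^{\mathbf d}$ be the set of directed graphs on $V=[n]$, without loops or double arcs, in which each $v$ has in-degree and out-degree $d_v$. We assume that this set is non-empty, and $G$ always denotes a uniformly random member. We write $ET(G)$ for the set of Euler tours of $G$, taken up to cyclic shift. We will see that $G$ is connected with high probability, so conditioning on connectivity does not affect our main results.

Creed and Cryan [8] found the first two moments of $|ET(G)|$ for bounded degrees. When all degrees equal a fixed $d$, they showed that $|ET(G)|$ divided by $e(d!)^n/m$ converges in distribution to
$$\prod_{r\ge2}(1-d^{-r})^{Y_r}e^{1/r},$$
where the $Y_r$ are independent Poisson variables with means $d^r/r$. Coste, Lambert and Zhu [7] obtained a related limit for the characteristic polynomial of a sum of $d=n^{o(1)}$ random permutation matrices. They note that their results for growing $d$ do not transfer to uniform simple graphs.

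For undirected graphs, the distribution of the number of spanning trees was found in the cubic case in [11], and its expectation for sparse degree sequences in [10]. Euler tours of certain dense undirected graphs were counted in [16, 13].

We allow the degrees to be unequal and unbounded. Theorem 3 gives the asymptotic distribution of $|ET(G)|$ whenever $\Delta/\delta\le n/\log^{100}n$. The limit is an explicit product over Poisson variables, and the normalisation is a determinant formed from the expected adjacency matrix. In particular, for $d$-in/$d$-out graphs with $d\to\infty$ at any rate,
$$|ET(G)|=(e+o(1))\frac{(d!)^n}{dn}$$
with high probability.

One might hope for the same law for every degree sequence. Proposition 1 shows that it fails, even under the condition $\Delta/\delta\le\varepsilon n$ with $\varepsilon>0$ fixed. We do not settle the remaining range $n/\log^{100}n<\Delta/\delta=o(n)$.

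As in [8], we count tours through arborescences, that is, spanning trees directed towards a root.

**Theorem 1** (BEST theorem [17, 18]). *If an Eulerian directed graph $G$ has $\tau$ arborescences rooted at a given vertex, then*
$$|ET(G)|=\tau\prod_v(d_v-1)!.\tag{1}$$

### 1.2 Naïve algorithms

A *transition system* matches the incoming arcs to the outgoing arcs at each vertex. The set $TS(G)$ of transition systems has size $\prod_v d_v!$. The algorithm SAMPLE of [16, 8] draws a uniform transition system and accepts it if it forms a single tour. The algorithm APPROXIMATE returns the proportion of acceptances in $\kappa$ runs. The cost of both is governed by $|ET(G)|/|TS(G)|$, which can be exponentially small. Faster samplers with worst-case guarantees exist [3]; our interest is in this ratio.

For fixed $d$, Creed and Cryan proved that the ratio is $\Omega(n^{-2})$ for almost every $d$-in/$d$-out graph. Theorem 4 gives a lower bound of order $1/(n\Delta)$, in probability, for every degree sequence with $\delta\ge2$.

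### 1.3 Our proof

For large degrees a random configuration is rarely simple, so we work directly in $\mathcal G_n^{\mathbf d}$. In Section 2 we write $|ET(G)|/|TS(G)|$ as $\Delta^{-1}\prod_{i\ge2}(1-q_i)$, where $q_i$ is the probability that a random walk from $i$ returns to $i$ before visiting $[i-1]$. We bound the expectation and variance of $q_i$ by exposing in-neighbourhoods one at a time.

In Section 3 we show that the vertices of large degree contribute an asymptotically deterministic factor, while those of small degree produce the Poisson variables. Section 4 treats the algorithms.

Throughout, $\ell=\log n$, $n$ is large, and $C$ denotes an absolute constant that may change between uses. We write $A(X,Y)=\sum_{u\in X,v\in Y}A_{uv}$ and $d(X)=\sum_{v\in X}d_v$, and similarly for other matrices and vectors.

## 2 Expectation and variance of return probabilities

A *network* is a non-negative square matrix $A$ whose $v$th row and $v$th column have the same sum $d_v>0$. Every component of a network is strongly connected. Put
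$$Q=\operatorname{diag}(\mathbf d)-A,\qquad P=\operatorname{diag}(\mathbf d)^{-1}A,\qquad \mathcal E(f)=f^{T}Qf=\tfrac12\sum_{u,v}A_{uv}(f_u-f_v)^2.$$
Let $\tau(A)$ be the common value of the principal cofactors of $Q$, and define
$$\rho(A)=\frac{m\,\tau(A)}{\prod_v d_v}=\prod_z(1-z).\tag{2}$$
Here $z$ runs over the *non-trivial* eigenvalues of $P$, meaning that one copy of 1 is omitted. The second equality follows by summing the principal cofactors of $I-P$. For the adjacency matrix of $G$, Theorem 1 and the matrix-tree theorem give $|ET(G)|/|TS(G)|=\rho(A)/m$.

Let $X\subseteq S\subseteq V$ and $U=V\setminus S$. Let $g_X^S(u)$ be the probability that the walk $P$ started at $u$ reaches $S$ and first does so in $X$, time zero included. Define $f_X^S(u)$ in the same way for the reversed network $A^T$. Thus $g_X^S$ is determined by the rows in $U$, and $f_X^S$ by the columns in $U$. For $j,k\in S$ put
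$$B^S_{jk}=\sum_uA_{ju}g^S_k(u)=\sum_uf^S_j(u)A_{uk},\qquad N^S_{jk}=B^S_{jk}-A_{jk}.\tag{3}$$
Both sums count the walks from $j$ to $k$ with interior in $U$, weighted by the product of their entries of $A$ divided by the product of their interior degrees. The matrix $B^S$ is a network with degrees $(d_j)_{j\in S}$.

We abbreviate the superscript $[s]$ to $s$, and set $q_i=B^i_{ii}/d_i$. Note that $N^s_{jk}$ and $f_j^s$ are non-increasing in $s$.

Both $Qg_X^S$ and $(f_X^S)^TQ$ vanish on $U$. Hence, for any $\phi$ that agrees with $\mathbf 1_X$ on $S$,
$$(f^S_X)^TQ\phi=\phi^TQg^S_X=d(X)-B^S(X,X)=\mathcal E(f_X^S)=\mathcal E(g_X^S).\tag{4}$$
Let $A/S$ be the network obtained by merging $S$ into one vertex, keeping loops.

**Fact 1.** *For a connected network,*
$$\rho(A)=\rho(A/S)\,\rho(B^S),\qquad \rho(A)=\frac m{d_1}\prod_{i\ge2}(1-q_i).\tag{5}$$

Indeed, the Schur complement of $Q_{UU}$ in $Q$ is $\operatorname{diag}(d_j)_{j\in S}-B^S$. Therefore $\tau(A)=\det(Q_{UU})\,\tau(B^S)$, while $\tau(A/S)=\det Q_{UU}$. Eliminating the vertices $n,n-1,\dots,2$ in turn gives the pivots $d_i(1-q_i)$.

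A polynomial is *stable* if it has no zero with all variables in the open upper half-plane.

**Fact 2** ([14, 4]). *Elementary symmetric polynomials are stable. Setting a variable to zero in a stable polynomial gives a stable or zero polynomial. If $F$ and $F'$ are stable and homogeneous, then $F(\partial)F'$ is stable or zero. If the generating polynomial of a random subset is stable, then its indicator variables are negatively associated.*

From now on $A$ is the adjacency matrix of $G$ and $\bar A=\mathbb EA$. A bar on any other quantity means that it is computed in the network $\bar A$. Reversing all arcs preserves the law of $G$. So $\bar A$ is symmetric, and every statement about columns has a counterpart for rows.

The next proof uses the encoding of 0–1 matrices by stable polynomials from [12].

**Lemma 1.** *Conditional on any set of columns of $A$, the entries of any other column are negatively associated.*

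*Proof.* Let $R$ be the set of unexposed columns, let $i\in R$, and put $r_u=A(u,R)$. Define
$$F=\prod_{k\in R\setminus\{i\}}e_{d_k}(x_u:u\ne k),\qquad F'=\prod_{u:\,r_u\ge1}\frac{x_u^{r_u-1}(x_u+r_uz_u)}{r_u!}.$$
Both are stable and homogeneous. Evaluate $F(\partial_x)F'$ at $x=0$ and $z_i=0$. The coefficient of $\prod_{u\in X}z_u$ is then the number of completions of $A$ whose $i$th column is $\mathbf 1_X$. Now apply Fact 2. □

Let $\xi$ be such a column, with conditional mean $p$. For $a,b\ge0$, negative correlation gives
$$\mathbb E[(a\cdot\xi)(b\cdot\xi)]\le(a\cdot p)(b\cdot p)+\sum_ua_ub_up_u.\tag{6}$$
Splitting into positive and negative parts, $\operatorname{Var}(a\cdot\xi)\le2\sum_ua_u^2p_u$ for all real $a$. Chernoff's bounds hold under negative association, so for $a\in[0,1]^n$,
$$\tfrac12\,a\cdot p-C\ell\le a\cdot\xi\le2\,a\cdot p+C\ell\quad\text{with probability at least }1-n^{-10}.\tag{7}$$
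Applying (6) to each row in $X$ and using Cauchy–Schwarz gives
$$\mathbb E|A(X,Y)-\bar A(X,Y)|\le\sqrt{|X|\,\bar A(X,Y)}.\tag{8}$$

To compare two columns we resample them together, a move familiar from [19].

**Lemma 2.** *Let $j<i$ and condition on all columns other than $i$ and $j$. This determines $A_{ij}$. For $a\ge0$ with $a_i=a_j=0$,*
$$\mathbb E\sum_ua_uA_{ui}\le\mathbb E\sum_ua_uA_{uj}+A_{ij}\max_u a_u.$$
*If $A_{ij}=0$ or $d_j>d_i$, then column $j$ stochastically dominates column $i$ outside rows $i$ and $j$.*

*Proof.* The row sums determine $A_{ui}+A_{uj}$ for every $u$, and hence $A_{ij}$ and $A_{ji}$. Consider the rows $u\notin\{i,j\}$ where this sum is 1. Column $i$ takes a uniform $t_i$-subset of them, and column $j$ takes the other $t_j$. Both claims follow from $t_j-t_i=(d_j-A_{ij})-(d_i-A_{ji})$. □

Using symmetry when $d_i=d_j$, we obtain
$$\bar A_{ui}\le\bar A_{uj}\qquad(j<i,\ u\ne j).\tag{9}$$
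Also, if $i\in R\subseteq[i]$ and we condition on the columns outside $R$, then
$$(|R|-d_i-2)\,\mathbb EA_{ui}\le A(u,R).\tag{10}$$
To see this, sum $\mathbb E[A_{ui}(1-A_{ij})]\le\mathbb EA_{uj}$ over $j\in R\setminus\{i,u\}$.

We next prove expansion by the switching method [15]. See [1] for its use in proving connectivity of undirected graphs with arbitrary degrees. The first step of the proof is a variant of Alon's argument [2].

**Lemma 3.** *Each of the following holds with probability $1-O(n^{-1/2})$.*

*(a) For all $f$, $\ \min_c\sum_u(f_u-c)^2\le C\,\mathcal E(f)$. In particular, $G$ is connected.*

*(b) For all $f$, $\ \min_c\sum_u\min(d_u,D)(f_u-c)^2\le C\ell^2\mathcal E(f)$. Here $D\ge2$ is any given integer with $D\le\delta$ or $D\Delta\le n/100$.*

*Proof.* Put $\mu_u=\min(d_u,D)$, taking $D=2$ in (a). Given $S$, let $j_u$ be the number of out-neighbours of $u$ on the other side of the cut $(S,S^c)$, and put $\partial_D(S)=\sum_u\min(j_u,D)$. Suppose that, for some $\gamma\le1$ and all $S$,
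$$\partial_D(S)\ge\gamma\min(\mu(S),\mu(S^c)).\tag{11}$$

Let $f\ge0$ have support of $\mu$-weight at most $\mu(V)/2$, and put $\Sigma=\sum\mu_uf_u^2$. At each $u$, mark the $\mu_u$ outgoing arcs whose heads have the largest values of $f$, and the $\mu_u$ with the smallest. At least $\partial_D(S)$ marked arcs cross each level set $S$ of $f$. Integrating over levels and using Cauchy–Schwarz,
$$\gamma\Sigma\le\sum_{uv\text{ marked}}|f_u^2-f_v^2|\le\sum_{uv\text{ marked}}\bigl(2f_u|f_u-f_v|+(f_u-f_v)^2\bigr)\le4\sqrt{\Sigma\,\mathcal E(f)}+2\mathcal E(f).$$
Thus $\Sigma\le25\gamma^{-2}\mathcal E(f)$. For general $f$, apply this to the positive and negative parts of $f$ minus a $\mu$-median. It remains to prove (11) with $\gamma=1/C$ in (a) and $\gamma=1/(C\ell)$ in (b).

A *switching* replaces an arc $uv$ inside $S$ and an arc $xy$ inside $S^c$ by $uy$ and $xv$, provided both new arcs are absent.

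(a) Let $|S|=s\le n/2$, and let $z_1,z_2$ be the contributions of $S$ and $S^c$ to $\partial_2(S)$. A switching with $j_u,j_x\le1$ increases both by one. If $z_1,z_2\le k$, each resulting graph arises in at most $(k+1)^2$ ways. The number of available switchings is at least each of
$$4(s-k)(n-s-k)\quad\text{and}\quad(2s-k)(n-s-k),$$
whenever the factors are positive. Indeed, at least $n-s-k$ vertices $x$ have $j_x=0$. Each gives at least four switchings with every $u$ having $j_u=0$, and at least one with every $u$ having $j_u=1$. Iterating, $\mathbb P[\partial_2(S)\le b]\le\pi(b)/\pi(k)$ for $k\ge b$, where $\pi$ is either of
$$\pi_1(k)=4^k\binom sk\binom{n-s}k,\qquad\pi_2(k)=\binom{2s}k\binom{n-s}k.$$

Take $b=\lfloor\varepsilon s\rfloor$ with $\varepsilon\le1/2$. For $s\le n/3$,
$$\binom ns\frac{\pi_2(b)}{\pi_2(2s)}\le\Bigl(\frac{en}s\Bigr)^s4^s\Bigl(\frac{2en}s\Bigr)^{s/2}\Bigl(\frac{3s}n\Bigr)^{2s}\le\bigl(C\sqrt{s/n}\bigr)^s.$$
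For a small constant $\alpha$, the sum over $s\le\alpha n$ is $O(n^{-1/2})$.

For $s>\alpha n$, Jensen's inequality for the hypergeometric distribution gives $\sum_k\pi_1(k)\ge\binom ns4^{s(n-s)/n}\ge\binom ns2^s$. If the constant $\varepsilon$ is small enough, then $\pi_1(k)\le2^{s/2}$ for all $k\le b$. Choosing $k$ to maximise $\pi_1$, the union bound for size $s$ is at most $(s+1)2^{-s/2}$. This proves (a).

(b) Let $\mu(S)\le\mu(S^c)$ and $s=\min(|S|,|S^c|)$. If $\mu(S)\le100s\ell$, then (11) follows from $\partial_D\ge\partial_2$ and the proof of (a). So assume $\mu(S)>100s\ell$.

Call $u$ *free* if $j_u\le\mu_u/4$. If $\partial_D(S)=z\le\mu(S)/8$, free vertices carry at least half the weight of each side. We claim that there are at least $\mu(S)^2/16$ switchings with $u$ and $x$ free.

If $D\le\delta$, each free pair $u,x$ gives at least $D^2/4$ switchings, which suffices. If $D\Delta\le n/100$, select $\lceil3\mu_u/4\rceil$ non-crossing arcs out of each free vertex $u$. This selects at least $\frac38\mu(S)$ arcs in $S$ and $\frac38\mu(S^c)$ in $S^c$. Each selected arc in $S$ can be switched with all but $2D\Delta\le\mu(S^c)/50$ of those in $S^c$, and the claim follows.

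These switchings increase $z$ by two, and each result arises in at most $(z+2)^2/4$ ways. Hence $\mathbb P[\partial_D(S)=z]\le\frac14\mathbb P[\partial_D(S)=z+2]$, and
$$\mathbb P[\partial_D(S)\le\mu(S)/16]\le4^{-\lfloor\mu(S)/32\rfloor}\le4n^{-4s}.$$
There are at most $2n^s$ sets for each $s$, which proves (b). □

Let $\mathcal F_i$ be generated by the columns $i+1,\dots,n$, and $\mathcal R_i$ by the corresponding rows. Put $\hat q_i=\mathbb E[q_i\mid\mathcal F_i]$ and $v_i=\mathbb E(q_i-\hat q_i)^2$. Since $q_i$ is $\mathcal F_{i-1}$-measurable, the variables $q_i-\hat q_i$ are orthogonal.

**Theorem 2.** *For every degree sequence with $\delta\ge2$,*
$$\hat q_i\le\frac1i,\qquad v_i\le\frac1{id_i},\qquad\sum_iv_i\log d_i\le C.$$

*Proof.* Apply Lemma 2 with $a$ equal to $f_i^i$ restricted to $u>i$. It gives $\mathbb E[B^i_{ii}\mid\mathcal F_i]\le\mathbb E[B^i_{ij}\mid\mathcal F_i]$ for $j<i$. Since $\sum_jB^i_{ij}=d_i$, the first bound follows.

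Put $\Psi_{ji}=\sum_uf_j^i(u)^2A_{ui}$. By (6), $v_i\le d_i^{-2}\,\mathbb E\Psi_{ii}\le\mathbb Eq_i/d_i$, which gives the second bound.

For the third, let $d\ge2$ be a power of two and $Y=\{i:d\le d_i<2d\}$. It suffices to show that $\sum_{i\in Y}v_i=O(d^{-1}\log d)$. The second bound handles the first $10d$ members of $Y$. Let $Y_1$ consist of the remaining members, if there are any, and $Y_0$ of the first $4d$.

Fix $j\in Y_0$, and for $s\ge j$ define
$$\Phi_s=\sum_uf_j^s(u)^2A(u,[s]).$$
By (3), $0\le\Phi_s\le d_j$. For $i\in Y_1$ put
$$\alpha=f_j^{i-1}(i),\qquad b=B^i_{ji},\qquad\Xi=\sum_{u>i}f^i_j(u)f^i_i(u)A(u,[i]).$$
The Markov property gives $f_j^{i-1}=f_j^i+\alpha f_i^i$ and $\alpha=b/d_i+q_i\alpha$. Hence $\alpha\le b/d_i+q_i$ and
$$\alpha\sum_uf_i^i(u)^2A(u,[i-1])\le\alpha d_i(1-q_i)=b.$$
Expanding the square in $\Phi_{i-1}$, we find
$$\Phi_{i-1}\le\Phi_i-\Psi_{ji}+(b/d_i+q_i)(2\Xi+b).\tag{12}$$

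Condition on $\mathcal F_i$, which determines $\Xi$. By (10), $\mathbb EA_{ui}\le2A(u,[i])/i$. Together with (6), this gives
$$\mathbb Eb\le\frac{2d_j}i,\qquad\mathbb Eb^2\le\mathbb E\Psi_{ji}+\frac{4d_j^2}{i^2},\qquad\mathbb E[q_ib]\le\frac{2d_j}{i^2}+\frac{2\Xi}{id_i}.$$

To bound $\mathbb E\Xi$, note that for $k\le i<u$ we can write $f_k^i(u)=\sum_{x>i}A_{kx}\Gamma_{xu}$, where $\Gamma\ge0$ is determined by $\mathcal R_i$. Condition on $\mathcal R_i$ and row $j$, which fixes $f_j^i(u)$ and $A(u,[i])$. The row version of (10) gives $\mathbb Ef_i^i(u)\le\frac2i\sum_kf^i_k(u)\le2/i$. Thus $\mathbb E\Xi\le2d_j/i$.

Since $d_i\ge2$, taking expectations in (12) now yields
$$\mathbb E\Phi_{i-1}\le\mathbb E\Phi_i-\tfrac12\mathbb E\Psi_{ji}+O(d/i^2).$$
Summing, $\sum_{i\in Y_1}\mathbb E\Psi_{ji}=O(d)$.

Finally, $\Psi_{ki}\ge\sum_{u>i}A_{ui}\bigl(\sum_{x>i}A_{kx}\Gamma_{xu}\bigr)^2$, with equality for $k=i$. The right side is increasing in row $k$. So the row version of Lemma 2 gives $\mathbb E[\Psi_{ii}(1-A_{ji})]\le\mathbb E\Psi_{ji}$. At least $2d$ of the $4d$ members $j$ of $Y_0$ have $A_{ji}=0$. Summing over $j$, we get $\sum_{i\in Y_1}\mathbb E\Psi_{ii}=O(d)$, and so $\sum_{i\in Y_1}v_i=O(1/d)$. □

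## 3 Asymptotic distribution of Euler tours

Until the end of the proof of Theorem 3 we assume that
$$\Delta\le\delta n/\ell^{100}.\tag{13}$$
Let $V_a$ be the set of vertices of degree $a$. We also assume that the limits
$$\theta_a=\lim_{n\to\infty}\bar A(n,V_a)/d_n\qquad(a\ge2)\tag{14}$$
exist; this can always be arranged by passing to a subsequence. Thus $\theta_a$ is the limiting probability that a random arc out of a vertex of minimum degree leads to a vertex of degree $a$. Define
$$\lambda_k=k\sum_{r\ge2}\frac1r\sum_{a_1\cdots a_r=k}\theta_{a_1}\cdots\theta_{a_r},\qquad W=\prod_{k\ge4}\Bigl(1-\frac1k\Bigr)^{Z_k}e^{\lambda_k/k},\tag{15}$$
where the $Z_k$ are independent Poisson variables with means $\lambda_k$. Since $\sum_a\theta_a\le1$, we have $\sum_k\lambda_k/k^2\le\sum_r2^{-r}/r<\infty$. So the product converges almost surely to a positive limit.

Put
$$D=\lceil\ell^{28}\rceil,\qquad H=\{v:d_v>D\}=[h],\qquad L=V\setminus H,\qquad M=d(L),\qquad\mu_v=\min(d_v,D).$$
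If $L\ne\emptyset$, then $\Delta\le Dn/\ell^{100}$. Hence Lemma 3(b) always applies. Call its event $\mathcal P$ and its constant $\Lambda=O(\ell^2)$. Taking expectations and doubling $\Lambda$, the same inequality holds in $\bar A$. In particular, both in $\bar A$ and on $\mathcal P$,
$$\mathcal E(f)\ge\frac{\min(\mu(X),\mu(Y))}{2\Lambda}\quad\text{if $f=1$ on $X$ and $f=0$ on $Y$.}\tag{16}$$

Switching an arc $uv$ with another arc $xy$ is possible unless $x$ is $v$ or an in-neighbour of $v$, or $y$ is $u$ or an out-neighbour of $u$. Each result arises in at most $d_ud_v$ ways. Let $J$ be the sum of the $\Delta+1$ largest degrees. Counting the available arcs $xy$ gives
$$\bar A_{uv}\le\frac{d_ud_v}n\ \ (u\in L),\qquad\bar A_{uv}\le\frac{2d_ud_v}m\ \ (u,v\in L),\qquad\bar A_{uv}\le\frac{d_ud_v}{m-2J}\ \ (m>2J).\tag{17}$$

Call $L$ *small* if $M<D^2$, and *large* otherwise. By (17) and $m\ge hD$,
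$$L\text{ small}\ \Longrightarrow\ \bar A(L,v)\le D^{-1/2}\text{ for all }v,\tag{18}$$
$$L\text{ large}\ \Longrightarrow\ h\le M/\sqrt D\ \text{ or }\ \bar A(L,L)\le2M/\sqrt D.\tag{19}$$

In Lemmas 4–6, if $L$ is large, then $f,g,B,N,q$ are computed in $A/L$, with the merged vertex placed last. Their barred versions are computed in $\bar A/L$. We regard functions on these networks as functions on $V$ that are constant on $L$, which preserves $\phi^TQ\psi$. For $i\le h$, the first two bounds of Theorem 2 hold with the same proof.

**Lemma 4.** *If $X\subseteq[s]$ and $s\le h$, then $\mathbb E|N^s(X,X)-\bar N^s(X,X)|=O(\ell^{-5}d(X))$.*

*Proof.* By (8) and $|X|\le d(X)/D$, it suffices to prove this with $B$ in place of $N$. Put $f=f_X^s$, $\phi=\bar g_X^s$ and $y=(A-\bar A)\phi$. By (4),
$$B^s(X,X)-\bar B^s(X,X)=f^Ty,\qquad\mathcal E(f)\le d(X),\qquad\bar{\mathcal E}(\phi)\le d(X).$$
We have $y(V)=0$ and $y_u=\sum_v(A_{uv}-\bar A_{uv})(\phi_v-\phi_u)$. Lemma 1 therefore gives $\mathbb E\|y\|^2\le4\bar{\mathcal E}(\phi)\le4d(X)$.

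On $\mathcal P$, subtract a suitable constant from $f$ and apply Cauchy–Schwarz to get
$$|f^Ty|\le\sqrt{\Lambda d(X)}\,\bigl(D^{-1/2}\|y\|+R\bigr).$$
Here $R=(\sum_{u\in L}y_u^2)^{1/2}$ if $L$ is small, and $R=|y(L)|/\sqrt M$ if $L$ is large. Choose $c$ with $\sum_v\mu_v(\phi_v-c)^2\le\Lambda d(X)$. There are three cases.

- If $L$ is small, then $\mathbb ER^2\le2\sum_v\bar A(L,v)(\phi_v-c)^2\le2D^{-1/2}\Lambda d(X)$ by (18).
- If $L$ is large and $h\le M/\sqrt D$, then $R=|y(H)|/\sqrt M\le D^{-1/4}\|y\|$.
- Otherwise $\bar A(L,L)\le2M/\sqrt D$, and applying (6) to each column gives
$$\mathbb E|y(L)|\le\sum_v\bar A(L,v)^{1/2}|\phi_v-c|\le\bigl(M/D+\bar A(L,L)\bigr)^{1/2}\sqrt{\Lambda d(X)}.$$

In every case $\mathbb E[|f^Ty|\mathbf 1_{\mathcal P}]=O(\Lambda D^{-1/4}d(X))=O(\ell^{-5}d(X))$. Off $\mathcal P$, use $|f^Ty|\le d(X)$. □

**Lemma 5.** *For $2\le i\le h$, $\ \mathbb E\max_{u>i}f_i^i(u)=O(1/i+D^{-1/2})$.*

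*Proof.* Let $u>i$ be a vertex of $H$ or the merged vertex. Put $S=[i]\cup\{u\}$ and $Y_j=B^S_{ju}=\sum_xA_{jx}g_u^S(x)$ for $j\le i$. Then $f_i^i(u)=Y_i/\sum_{j\le i}Y_j$. By (4) and (16), the denominator is at least $D/(2\Lambda)$ on $\mathcal P$.

The function $g_u^S$ is determined by $\mathcal R_i$. By Lemma 2, $\mathbb E[Y_i\mid\mathcal R_i]\le\mathbb E[Y_j\mid\mathcal R_i]+1$. By (7), with probability $1-O(n^{-8})$ we have $Y_i\le4Y_j+C\ell$ for all $j$ and $u$. Averaging over $j$ gives $f_i^i(u)\le4/i+C\Lambda\ell/D$ on $\mathcal P$.

It remains to consider $u\in L$ when $L$ is small. By (18), $i$ has no out-neighbour in $L$ with probability at least $1-D^{-1/2}$. A reversed walk from $L$ must then visit $H$ before it visits $i$, so the same bound applies. □

**Lemma 6.** *$\prod_{i=2}^h(1-q_i)/(1-\bar q_i)\to1$ in probability.*

*Proof.* By (3) and (9), $\bar N^s_{jk}$ is non-increasing in each of $s$, $j$ and $k$. In particular, $\bar N^s_{jk}\le d_j/k$ and $\bar q_i\le1/i$.

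Let $s_0=\lceil\ell^4\rceil$. By Lemma 4, $\sum_{i\le\min(s_0,h)}\mathbb E|q_i-\bar q_i|=O(1/\ell)$, which deals with these indices. By Theorem 2, the sums of $v_i$, $\mathbb Eq_i^2$ and $\bar q_i^{\,2}$ over $s_0<i\le h$ all tend to zero. It therefore suffices to prove
$$\sum_{s_0<i\le h}\mathbb E|\hat q_i-\bar q_i|\to0.\tag{20}$$

Define $s_k=\lfloor(1+\ell^{-2})s_{k-1}\rfloor$ and blocks $I_k=(s_{k-1},s_k]$. There are $O(\ell^3)$ blocks meeting $H$. Call $k\ge2$ *good* if $s_{k+1}\le h$ and the degrees on $I_{k-1}\cup I_k\cup I_{k+1}$ differ by a factor of at most two. Only $O(\ell)$ blocks meeting $H$ are not good, and each contributes $O(\ell^{-2})$ to (20).

For blocks inside $H$, put $\nu_k=N^{s_k}(I_k,I_k)/|I_k|^2$. Fix a good $k$ and $i\in I_k$, and let $\varepsilon=\ell^{-4}d_i/|I_k|$. Monotonicity and Lemma 4 give
$$\bar\nu_{k+1}\le d_i\bar q_i\le\bar\nu_{k-1},\qquad\mathbb E|\nu_{k\pm1}-\bar\nu_{k\pm1}|=O(\varepsilon).\tag{21}$$

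For an upper bound on $\hat q_i$, take $I=I_{k-1}$ and $X_j=N^i(j,I)=\sum_{u>i}A_{ju}g_I^i(u)$. Given $\mathcal R_i$, each $X_j$ has variance at most $d_j$. For $j\in I$, the conditional mean of $X_i$ exceeds that of $X_j$ by at most 1, by Lemma 2. So $\mathbb E(X_i-X_j)_+=O(\sqrt{d_i})$. Averaging over $j\in I$ and using $N^i(I,I)\le N^{s_{k-1}}(I,I)$, we get
$$\mathbb E\bigl(X_i/|I|-\bar\nu_{k-1}\bigr)_+=O(\varepsilon).$$
Lemma 2 for columns, averaged over $j\in I$, gives
$$d_i\hat q_i\le\frac{\mathbb E[X_i\mid\mathcal F_i]}{|I|}+\frac{d_i}{|I|}\max_{u>i}f_i^i(u).$$
By Lemma 5 and Jensen's inequality,
$$\mathbb E(d_i\hat q_i-\bar\nu_{k-1})_+=O(\varepsilon).\tag{22}$$

For a lower bound, take $I=I_{k+1}$ and $s=s_{k+1}$. Apply Lemma 2 to the pairs $i<j$ with $j\in I$, first for columns and then for rows. Using $f_i^s\le f_i^i$ and Lemma 5,
$$\mathbb E[d_i\hat q_i]\ge\mathbb EN^s_{ii}\ge\frac{\mathbb EN^s(i,I)}{|I|}-O(\varepsilon)\ge\mathbb E\nu_{k+1}-O(\varepsilon).\tag{23}$$

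Since $|x|=2x_+-x$, (21)–(23) imply
$$\mathbb E|\hat q_i-\bar q_i|\le2(\bar\nu_{k-1}-\bar\nu_{k+1})/d_i+O(\ell^{-4}/|I_k|).$$
The last terms sum to $O(1/\ell)$. As $\bar\nu_{k-1}+1/n\le3d_i/s_{k-2}$, the first terms sum over $I_k$ to at most
$$C\ell^{-2}\log\frac{\bar\nu_{k-1}+1/n}{\bar\nu_{k+1}+1/n}.$$
The sequence $\bar\nu_k$ is non-increasing and lies in $[0,n]$. So these bounds telescope to $O(1/\ell)$, which proves (20). □

**Lemma 7.** *If a sequence of networks satisfies $A_{uv}\le(1+o(1))d_ud_v/m$ uniformly, then $\log\rho(A)=1-\operatorname{tr}P+o(1)$.*

*Proof.* The matrix $P$ is similar to $(A_{uv}/\sqrt{d_ud_v})$. By Schur's inequality, its non-trivial eigenvalues satisfy $\sum|z|^2\le\sum_{u,v}A_{uv}^2/(d_ud_v)-1=o(1)$. Now expand the logarithm of (2). □

We return to the unmerged networks and treat the vertices of small degree. We expand a determinant in traces, as in [5, 7], and discard closed walks with two coincidences, as in [6].

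**Lemma 8.** *If $L$ is large, then $\rho(B^L)/\rho(\bar B^L)\to W$ in distribution.*

*Proof.* Let $T=\lceil\ell^4\rceil$. Condition on the rows in $H$. They determine $c_v=A(L,v)$, $\beta=A(L,L)/M$ and the functions $g_u=g_u^L$. By (7) and (17), with probability at least $1-n^{-9}$,
$$\eta:=(Dc_{\max}+T)/M=O(\ell^{-27}).\tag{24}$$
On $\mathcal P$, every vertex can reach $L$. Moreover, for $v\in H$, $u\in L$ and $S=L\cup\{v\}$, (4) and (16) give
$$g_u(v)=B^S_{vu}/(d_v-B^S_{vv})\le2\Lambda d_u/D.\tag{25}$$
These properties depend only on the exposed rows. Step 1 uses only (24). In Steps 3 and 4 we assume all of them, and probabilities are conditional on the exposed rows.

*Step 1: configurations.* Give each $u\in L$ a set of $d_u$ out-points and each $v\in V$ a set of $c_v$ in-points. The unexposed rows are the projection of a bijection $\sigma$ from out-points to in-points, uniform among those creating no loop or double arc. Call a partial matching *admissible* if it creates neither. We claim that every admissible $F$ with $|F|\le2T$ satisfies
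$$\mathbb P[F\subseteq\sigma]=(1+O(T\eta))M^{-|F|}.\tag{26}$$

Condition on $F\subseteq\sigma$, where $|F|\le3T$. Let $(x,y)$ be an admissible extension, with $x$ at $u$ and $y$ at $v$. If $\sigma(x)=y$, we can exchange the image of $x$ with that of any of $M-O(\eta M)$ other points, and each result arises once. So $\mathbb P[\sigma(x)=y]\le(1+O(\eta))/M$.

Conversely, suppose that $\sigma^{-1}(y)$ is at $u'$ and $\sigma(x)$ is at $v'$. The exchange creating $(x,y)$ is valid unless $uv$ is an arc, $u'=v'$, or $u'v'$ is an arc. By the upper bound, the first event has probability $O(Dc_{\max}/M)$. Outside it, the other two events require one of at most $(M+|F|D)c_{\max}$ specified sets of two new pairs, or one of at most $M^2Dc_{\max}$ sets of three. So the exchange is valid with probability $1-O(\eta)$. Each result arises at most $M$ times, so $\mathbb P[\sigma(x)=y]\ge(1-O(\eta))/M$. This proves (26).

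*Step 2: the mean network.* Averaging (26) over the exposed rows gives, uniformly for $u\in L$ and $v\ne u$,
$$\bar A_{uv}=(1+o(1))d_u\bar c_v/M+O(n^{-8}).\tag{27}$$
Since $\sum_v\bar c_v\bar g_k(v)=d_k$, it follows that
$$\bar B^L_{jk}=(1+o(1))\,d_j\bigl(d_k-\bar c_j\mathbf 1_{j=k}\bigr)/M+O(n^{-7}).$$
By Lemma 7, $\log\rho(\bar B^L)=\bar\beta+o(1)$.

For $Y\subseteq L$ we have $A(L,Y)=d(Y)-A(H,Y)$. So (8) and (19) give
$$\mathbb E|A(L,Y)-\bar A(L,Y)|\le\min\bigl(\sqrt{hM},\,2\bar A(L,L)\bigr)=o(M).$$
Together with (27) for $u=n$, this shows that, in probability,
$$\beta-\bar\beta\to0,\qquad A(L,V_a)/M\to\theta_a.\tag{28}$$
It remains to prove that $e^{-\beta}\rho(B^L)\to W$.

*Step 3: circuits.* The walk $P_L$ of the network $B^L$ picks a uniform out-point $x$ at its current vertex. If $\sigma(x)$ is at $v$, it then moves to $u$ with probability $g_u(v)$. For an in-point $y$ at $v$ and an out-point $x$ at $u$, put $K(y,x)=g_u(v)/d_u$. The matrix $K$ is doubly stochastic, and its entries are at most $1/2$.

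A *circuit* $\gamma$ of length $r\le T$ is a cyclic sequence $(x_1,y_1),\dots,(x_r,y_r)$ that forms an admissible matching, has its $x_i$ at distinct vertices, and has weight $w_\gamma=\prod_iK(y_i,x_{i+1})>0$. Let $\mathbf 1_\gamma$ indicate $\gamma\subseteq\sigma$, and put $p_\gamma=\mathbb E\mathbf 1_\gamma$. Then
$$\sum_{|\gamma|=r}w_\gamma p_\gamma=\frac{1+O(\ell^{-20})}r-\beta\,\mathbf 1_{r=1}.\tag{29}$$
For $r=1$, this holds because exactly the in-points in $H$ contribute. For $r\ge2$, draw the pairs $(y_i,x_{i+1})$ independently from $K/M$, which has uniform marginals. With probability $1-O(T^2D/M)$, the $y_i$ are distinct and the $x_i$ are at distinct vertices, and then we have a circuit. Now apply (26).

Call a walk *tangled at $v$* if it enters $v$ from two different out-points. We claim that, over both $\sigma$ and the walk,
$$\sum_{v\in L}\mathbb P[\text{the walk from $v$ is tangled at $v$ within $2T$ steps}]=O(T^4D/M)=O(\ell^{-12}).\tag{30}$$
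By (26), at the cost of a factor two we may take the values of $\sigma$ to be independent and uniform. When an out-point is first used, draw its image together with a list of $2T$ destinations for its successive uses. There are at most $2T$ lists. They are independent, and each contains $v$ with probability at most $2Td_v/M$. Tangling requires two lists containing $v$, and (30) follows.

A closed walk that is nowhere tangled runs repeatedly around one circuit. Every other closed walk has a rotation that is tangled at its start. Hence
$$\frac{\operatorname{tr}P_L^r}r=\sum_{\gamma,j:\ j|\gamma|=r}\frac{w_\gamma^j}j\mathbf 1_\gamma+E_r,\qquad E_r\ge0,\quad\mathbb EE_r=O(\ell^{-12})\qquad(r\le T).\tag{31}$$

If two distinct circuits in $\sigma$ share a vertex of $L$, then tracing them backwards gives a shared vertex that they enter from different out-points. Their concatenation at that vertex is tangled. By (30), the sum of $w_\gamma w_{\gamma'}\mathbb E[\mathbf 1_\gamma\mathbf 1_{\gamma'}]$ over such pairs is $o(1)$. Other pairs of distinct circuits satisfy $\mathbb E[\mathbf 1_\gamma\mathbf 1_{\gamma'}]\le(1+O(T\eta))p_\gamma p_{\gamma'}$. Since $\sum w_\gamma p_\gamma=O(\log T)$, we conclude that
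$$\operatorname{Var}\sum_\gamma a_\gamma\mathbf 1_\gamma\le\sum_\gamma a_\gamma^2p_\gamma+o(1)\qquad\text{whenever }0\le a_\gamma\le w_\gamma.\tag{32}$$

*Step 4: the determinant.* The energy of a function $\phi$ in $B^L$ equals the energy of its extension $\sum_u\phi_ug_u$ in $A$. So on $\mathcal P$, every non-trivial eigenvalue $z$ of $P_L$ has $\operatorname{Re}z\le1-1/\Lambda$. As $|z|\le1$, this gives $|(1+z)/2|^2\le1-1/(2\Lambda)$. Therefore
$$-\log(1-z)=\sum_{k\ge1}\frac{(1+z)^k-1}{k2^k}=\sum_{r=1}^T\frac{\omega_r}rz^r+o(1/n),\qquad\omega_r=\sum_{k=r}^T\binom{k-1}{r-1}2^{-k}.$$
Here $0\le\omega_r\le1$, and $\omega_r\to1$ for fixed $r$. Put $\omega_r=0$ for $r>T$. Summing over $z$ and using (29) and (31), we obtain, up to an error tending to zero in probability,
$$\log\rho(B^L)-\beta=-\sum_\gamma\Bigl[\omega_{|\gamma|}w_\gamma(\mathbf 1_\gamma-p_\gamma)+\sum_{j\ge2}\frac{\omega_{j|\gamma|}}jw_\gamma^j\mathbf 1_\gamma\Bigr].\tag{33}$$

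Fix $t$. By (29),
$$\sum_{w_\gamma<1/t}w_\gamma^2p_\gamma\le\sum_r\frac2r\min(1/t,2^{-r}),$$
which tends to zero as $t\to\infty$. By (32) and Markov's inequality, these circuits contribute negligibly to (33) as $n\to\infty$ and then $t\to\infty$.

By (25), for large $n$ the circuits with $w_\gamma\ge1/t$ use no in-point in $H$. They are therefore directed cycles of length at least two whose degrees have some product $k\le t$, and then $w_\gamma=1/k$. By (26), the expected number of cycles with product $k$ is
$$\sum_{r\ge2}\frac1r\sum_{a_1\cdots a_r=k}\ \prod_{i=1}^r\frac{a_iA(L,V_{a_i})}M+o(1),$$
which tends to $\lambda_k$ by (28).

In the joint factorial moments of these counts, overlapping cycles contribute $O(1/M)$, since their union has bounded degrees and more arcs than vertices. Disjoint cycles give the product of the means, up to $o(1)$. So the counts converge jointly to the $Z_k$, and their contribution to (33) converges to
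$$\sum_{k\le t}\bigl(Z_k\log(1-1/k)+\lambda_k/k\bigr).$$
Letting $t\to\infty$ completes the proof. □

We can now combine the two ranges of degrees.

**Theorem 3.** *Suppose that $\delta\ge2$, that $\Delta\le\delta n/\log^{100}n$, and that the limits (14) exist. Let $\bar A$ be the expected adjacency matrix of a uniformly random $G\in\mathcal G_n^{\mathbf d}$, and let $W$ be given by (15). Then*
$$\frac{|ET(G)|}{\tau(\bar A)\prod_v(d_v-1)!}\to W\quad\text{in distribution.}$$

*Proof.* The left side equals $\rho(A)/\rho(\bar A)$. By passing to subsequences, we may assume that $L$ is always small or always large. We work on $\mathcal P$.

Suppose that $L$ is small. By (18), every $\theta_a$ is zero, so $W=1$. The sums of $\mathbb Eq_i$ and $\bar q_i$ over $i>h$ are at most $|L|/h=o(1)$. The result follows from (5) and Lemma 6.

Suppose that $L$ is large. By (5) and Lemma 8, it suffices to show that $\rho(A/L)/\rho(\bar A/L)\to1$ in probability. This is trivial if $h=0$. Otherwise, with $q_i$ computed in $A/L$,
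$$\rho(A/L)=\frac m\Delta\cdot\frac{A(H,L)}M\prod_{i=2}^h(1-q_i).$$
By Lemma 6, we need only $A(H,L)/\bar A(H,L)\to1$. If $\bar A(L,L)\le2M/\sqrt D$, this follows from Markov's inequality. If not, (19) and (16) give $\bar A(H,L)=\bar{\mathcal E}(\mathbf 1_H)\ge h\sqrt D/(2\Lambda)$, and it follows from (8). □

The normalisation often has a closed form. The condition $J=o(m)$ below, which permits heavy-tailed degrees, is taken from [9].

**Corollary 1.** *Suppose that all degrees equal some $d=d(n)$ with $2\le d\le n-1$, or that (13) holds and $J=o(m)$. If $a|V_a|/m\to\theta_a$ for each $a$, then*
$$\frac{m\,|ET(G)|}{e\prod_vd_v!}\to W\quad\text{in distribution.}$$
*If $m/n\to\infty$, then $W=1$.*

*Proof.* In the first case $\bar A_{uv}=d/(n-1)$ for $u\ne v$, and in the second we use (17). In both cases $\bar A_{uv}\le(1+o(1))d_ud_v/m$. Lemma 7 gives $\rho(\bar A)\to e$. The same bound shows that the probability vectors $(\bar A_{nv}/d_n)_v$ and $(d_v/m)_v$ are at total variation distance $o(1)$, so (14) holds. If $m/n\to\infty$, every $\theta_a$ is zero. □

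For fixed $d$ we have $\theta_d=1$ and $\lambda_{d^r}=d^r/r$, which recovers the theorem of Creed and Cryan. We end this section by showing that some restriction on $\Delta/\delta$ is necessary.

**Proposition 1.** *For every fixed $k\ge2$ there are degree sequences with $\delta=k$ and $\Delta/\delta<n/k$ for which no deterministic rescaling of $|ET(G)|$ converges to a law of the form (15).*

*Proof.* Take a set $S$ of $k$ vertices of degree $n-1$, four vertices of degree $a=k+1$, and $n-k-4$ vertices of degree $k$. All arcs meeting $S$ are forced. The remaining arcs form a uniform derangement of the four vertices. This is a 4-cycle with probability $2/3$ and a pair of 2-cycles otherwise.

The network $B^S$ is the same in both cases, since $g_j^S=1/k$ on $U=V\setminus S$. The determinant of $Q_{UU}$ is $k^{n-k-4}$ times $a^4-1$ or $(a^2-1)^2$, respectively. So $|ET(G)|$ takes exactly two values, with fixed probabilities and in the fixed ratio $(a^2+1)/(a^2-1)$. On the other hand, $W$ is positive, and it is either constant or has infinite support. □

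## 4 Generating and counting Euler tours

Although the limit law can fail, the lower bound needed by the algorithms holds without any condition on $\Delta$.

**Theorem 4.** *There is an absolute constant $C$ such that, for every degree sequence with $\delta\ge2$ and every $t>0$, a uniformly random $G\in\mathcal G_n^{\mathbf d}$ satisfies*
$$\mathbb P\left[\frac{|ET(G)|}{|TS(G)|}<\frac{e^{-t}}{n\Delta}\right]\le\frac Ct+\frac C{\sqrt n}.$$

*Proof.* We work on the event of Lemma 3(a), with $q_i$ computed in $A$. By (5),
$$\frac{|ET(G)|}{|TS(G)|}=\frac1\Delta\prod_{i\ge2}(1-q_i).$$
Since $f_i^i(i)=1$ and $f_i^i(1)=0$, (4) gives $d_i(1-q_i)=\mathcal E(f_i^i)\ge1/C$. Hence $-\log(1-q_i)\le C\log d_i$.

If $q_i>2/3$, then $q_i-\hat q_i\ge1/6$. If $q_i\le2/3$, then $-\log(1-q_i)\le q_i+2q_i^2$. Using $\hat q_i\le1/i$, in both cases
$$-\log(1-q_i)\le\frac1i+\frac4{i^2}+(q_i-\hat q_i)+C(q_i-\hat q_i)^2\log d_i.$$
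Summing over $i\ge2$ gives $-\sum\log(1-q_i)\le\log n+R$, where
$$R=4+\Bigl|\sum_i(q_i-\hat q_i)\Bigr|+C\sum_i(q_i-\hat q_i)^2\log d_i.$$
By orthogonality and Theorem 2, $\mathbb ER\le C$. Markov's inequality completes the proof. □

By Corollary 1, the order $1/(n\Delta)$ is attained by $\Delta$-in/$\Delta$-out graphs for every $2\le\Delta\le n-1$.

Now let $\omega\to\infty$ arbitrarily slowly and take $t=\log\omega$. For almost every $G\in\mathcal G_n^{\mathbf d}$, repeating SAMPLE gives an exactly uniform Euler tour after at most $\omega n\Delta$ runs in expectation. For the same graphs, Chebyshev's inequality shows that APPROXIMATE with $\kappa=\lceil\omega^2n\Delta/\varepsilon^2\rceil$ estimates $|ET(G)|/|TS(G)|$ to relative error $\varepsilon$ with probability at least $1-1/\omega$.

# References

[1] L. Addario-Berry, B. Reed, and D. C. Yuan. What is the probability that a random graph with a given degree sequence is connected? arXiv:2604.25725, 2026.

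[2] N. Alon. Eigenvalues and expanders. *Combinatorica*, **6**:83–96, 1986.

[3] N. Anari. Sampling directed Eulerian tours in $\widetilde O(m^{3/2})$ time. arXiv:2605.29566, 2026.

[4] J. Borcea, P. Brändén, and T. M. Liggett. Negative dependence and the geometry of polynomials. *Journal of the American Mathematical Society*, **22**:521–567, 2009.

[5] C. Bordenave, D. Chafaï, and D. García-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. *Probability Theory and Related Fields*, **182**:1163–1181, 2022.

[6] A. Broder and E. Shamir. On the second eigenvalue of random regular graphs. In *Proceedings of the 28th FOCS*, 286–294, 1987.

[7] S. Coste, G. Lambert, and Y. Zhu. The characteristic polynomial of sums of random permutations and regular digraphs. arXiv:2204.00524, 2022.

[8] P. Creed and M. Cryan. The number of Euler tours of random directed graphs. *Electronic Journal of Combinatorics*, **20**(3):P13, 2013. arXiv:1202.2156.

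[9] P. Gao and Y. Ohapkin. Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity. *Random Structures & Algorithms*, **62**:911–934, 2023.

[10] C. Greenhill, M. Isaev, M. Kwan, and B. D. McKay. The average number of spanning trees in sparse graphs with given degrees. arXiv:1606.01586, 2016.

[11] C. Greenhill, M. Kwan, and D. Wind. On the number of spanning trees in random regular graphs. *Electronic Journal of Combinatorics*, **21**(1):P1.45, 2014.

[12] L. Gurvits. Boolean matrices with prescribed row/column sums and stable homogeneous polynomials: combinatorial and algorithmic applications. *Information and Computation*, **240**:42–55, 2015.

[13] M. Isaev. Asymptotic behaviour of the number of the Eulerian circuits. arXiv:1104.3046, 2011.

[14] E. H. Lieb and A. D. Sokal. A general Lee–Yang theorem for one-component and multicomponent ferromagnets. *Communications in Mathematical Physics*, **80**:153–179, 1981.

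[15] B. D. McKay. Subgraphs of random graphs with specified degrees. *Congressus Numerantium*, **33**:213–223, 1981.

[16] B. D. McKay and R. W. Robinson. Asymptotic enumeration of Eulerian circuits in the complete graph. *Combinatorics, Probability & Computing*, **7**:437–449, 1998.

[17] C. A. B. Smith and W. T. Tutte. On unicursal paths in a network of degree 4. *American Mathematical Monthly*, **48**:233–237, 1941.

[18] T. van Aardenne-Ehrenfest and N. G. de Bruijn. Circuits and trees in oriented linear graphs. *Simon Stevin*, **28**:203–217, 1951.

[19] N. D. Verhelst. An efficient MCMC algorithm to sample binary matrices with fixed marginals. *Psychometrika*, **73**:705–728, 2008.
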